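\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the Shen-Yu formula]{Morse-Smale flow, Lyapunov
function, and a short proof of the Shen-Yu formula}
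\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Yu attached a Milnor metric to a Morse-Smale flow and a flat
vector bundle, and compared it with the Ray-Singer metric. We give a
short proof of their formula in its full generality. As in the original
proof, the analysis is supplied by the Bismut-Zhang theorem on gradient
flows. Our reduction to that theorem needs no normal form for the flow,
no structural stability, and no counting of trajectories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Bismut and Zhang \cite{BZ92} expressed the Ray-Singer metric of a flat
vector bundle in terms of a gradient flow. Shen and Yu \cite{SY21}
extended this result to Morse-Smale flows, which may have closed orbits.
Here we obtain their extension from three observations:
\begin{itemize}
\item a Smale filtration consists of sublevel sets of an explicit Morse
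function $f$, which decreases along the flow outside finitely many
disjoint balls;
\item to compare the flow with the gradient of $f$, one may assume that
the Hermitian metric of the bundle is flat near these balls;
\item under this assumption, the two vector fields have the same Milnor
metric and the same Mathai-Quillen term.
\end{itemize}

\subsection{Background}
Throughout, $X$ is a closed connected manifold of dimension $m\geq1$, not
necessarily orientable, and $(F,\nabla^F)$ is a complex flat vector bundle
on $X$. We write $\lambda=\det H^\bu(X,F)$.

For unitarily flat $F$, Cheeger \cite{Ch79} and M\"uller \cite{Mu78}
identified the analytic torsion of Ray and Singer \cite{RS71} with the
Reidemeister torsion. The version of Bismut and Zhang
\cite[Theorem 0.2]{BZ92} allows any $F$ and any Hermitian metric. It
compares two metrics on $\lambda$: the Ray-Singer metric, and the metric
defined by the Thom-Smale complex of a Morse function.

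Fried \cite{Fried87} related the torsion to the Ruelle zeta function of a
Morse-Smale flow without fixed points. S\'anchez-Morgado \cite{SM96} showed
that heteroclinic orbits contribute once fixed points are allowed. The
general statement is the main theorem of \cite{SY21}. Its unitary case is
surveyed in \cite{Mo26} and is interpreted through $BF$ theory in
\cite{MS26}. We know of no proof of the general statement other than the
one in \cite{SY21}.

\subsection{The Milnor metric of a flow}
Let $V$ be a Morse-Smale vector field, and let $g^F$ be a Hermitian metric
on $F$. A Smale filtration of $X$ adds the fixed points and closed orbits
of $V$ one at a time, and so writes $\lambda$ as a tensor product of lines.
The line of a fixed point carries a metric induced by $g^F$, and the line
of a closed orbit carries a canonical metric. Their product is the Milnor
metric $\|\cdot\|^M_{\lambda,V}$ of \cite{SY21}. The details are recalled
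in Section \ref{sSF}.

\subsection{The main result}
Fix a Riemannian metric $g^{TX}$, with Levi-Civita connection
$\nabla^{TX}$ and Mathai-Quillen current $\psi(TX,\nabla^{TX})$. Denote by
$\|\cdot\|^{RS}_\lambda$ the Ray-Singer metric of $(g^{TX},g^F)$, and put
$\theta(F,g^F)=\Tr[(g^F)^{-1}\nabla^Fg^F]$.

\begin{thm}[Shen-Yu]\label{thm1}
For every Morse-Smale vector field $V$ and every Smale filtration,
\begin{align}\label{eqmain}
\log\left(\frac{\|\cdot\|^{RS,2}_\lambda}{\|\cdot\|^{M,2}_{\lambda,V}}\right)
=-\int_X\theta(F,g^F)\wedge(-V)^*\psi(TX,\nabla^{TX}).
\end{align}
\end{thm}

The proof in \cite{SY21} first deforms $V$ to the standard forms of Franks
\cite{Fr79}, using structural stability. There are four such forms for a
closed orbit, according to orientability. It then invokes Franks'
replacement of the closed orbits by a gradient flow, including the number,
homotopy classes and signs of the new trajectories. This changes both sides
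of \eqref{eqmain}. The two changes are matched by means of a variation
formula for Mathai-Quillen currents and of discontinuous primitives of
$\theta(F,g^F)$ on a triangulation.

None of these steps occurs below, and we use no result of \cite{SY21}. We
keep the same analytic input, the Bismut-Zhang theorem for gradient flows,
which we do not reprove. The other inputs are classical: the stable
manifold theorem, the Thom isomorphism, the multiplicativity of torsion,
and the cell decomposition given by a Morse function. The transversality of
the stable and unstable manifolds of $V$ is never used. Hence
\eqref{eqmain} holds for any vector field with hyperbolic critical elements
that admits a Smale filtration.

Several of the ideas have earlier sources. Trading a closed orbit for two
critical points goes back to Franks \cite{Fr79}, and it underlies
\cite{SY21}. Proposition \ref{propL} is a form of Meyer's theorem on energy
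functions \cite{Me68}, which we prove by the classical device of averaging
along the flow. The perturbation of a critical circle is standard in
Morse-Bott theory. It is used to study torsion in \cite{FSM98}, and a
Morse-Bott version of the Bismut-Zhang theorem appears in \cite{BH04}.
Integrating the Mathai-Quillen form against closed $1$-forms that vanish
near the zeros of a vector field is familiar from the work of Burghelea and
Haller on Euler structures \cite{BH06}.

\subsection{Organisation of the paper}
Section \ref{S1} contains the facts on cellular metrics that we need. In
Section \ref{S2}, we construct $f$ and compare the two Milnor metrics. In
Section \ref{S3}, we compare the two Mathai-Quillen terms and deduce
Theorem \ref{thm1}.

\section{Preliminary}\label{S1}

We fix our conventions on determinant lines in Section \ref{sDL} and treat
the circle in Section \ref{sC}. In Section \ref{sA}, we show that all cell
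complexes adapted to a Morse function define the same metric.

\subsection{Determinant lines and fusion}\label{sDL}
For a finite dimensional graded space $E^\bu$, put
$\det E^\bu=\bigotimes_i(\Lambda^{\max}E^i)^{(-1)^i}$. A finite dimensional
complex $C^\bu$ comes with a canonical isomorphism
$\det C^\bu\simeq\det H^\bu(C^\bu)$. Since we only compare metrics, we
ignore signs in isomorphisms of lines.

For a pair $Y'\subset Y$ in $X$ with finite dimensional cohomology, write
$\lambda(Y,Y')=\det H^\bu(Y,Y',F)$. Given a chain
$Y_0\subset\dots\subset Y_n$ of such pairs, the long exact sequences of the
triples $(Y_j,Y_{j-1},Y_0)$ define the \emph{fusion} isomorphism
\begin{align}\label{eqfus}
\bigotimes_{j=1}^n\lambda(Y_j,Y_{j-1})\simeq\lambda(Y_n,Y_0).
\end{align}

Let $(P,P')$ be a finite relative CW complex in $X$, with a marked point
$x$ in each open cell $e_x$ of $P\setminus P'$. Orient the cells, and
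identify the flat sections of $F$ over $e_x$ with $F_x$. The cellular
cochain complex is then $\bigoplus_xF_x$, with $F_x$ in degree $\dim e_x$.
So $g^F$ induces a metric on $\lambda(P,P')$, the \emph{cellular metric}.
We use two standard properties of fusion.
\begin{itemize}
\item[(F1)] Let $P_j\subset Y_j$ be a second chain, such that all the
restrictions $H^\bu(Y_j,Y_{j-1},F)\to H^\bu(P_j,P_{j-1},F)$ are
isomorphisms. Then $H^\bu(Y_n,Y_0,F)\to H^\bu(P_n,P_0,F)$ is an
isomorphism, and restriction commutes with fusion.
\item[(F2)] For a chain of subcomplexes of a finite relative CW complex,
fusion is an isometry for the cellular metrics.
\end{itemize}
The first follows from the naturality of long exact sequences and the five
lemma. The second is the multiplicativity of torsion
\cite[Theorem 3.2]{Mi66}.

\subsection{The circle}\label{sC}
Let $G$ be a flat bundle on an oriented circle $\gamma$, and let
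$x'\in\gamma$. Denote by $\tau\in\mathrm{GL}(G_{x'})$ the parallel
transport once around $\gamma$ in the positive direction. Decompose
$\gamma$ into the vertex $x'$ and one edge, and record a flat section over
the edge by its limit at the initial end. The cellular complex becomes
\begin{align}\label{eqC}
0\longrightarrow G_{x'}\xrightarrow{\ \tau^{-1}-1\ }G_{x'}\longrightarrow0.
\end{align}
Its determinant is $\det G_{x'}\otimes(\det G_{x'})^{-1}=\bC$. The standard
norm on $\bC$ therefore defines the \emph{canonical metric} on
$\det H^\bu(\gamma,G)$. This is the metric of \cite[Section 1.2]{SY21},
where the holonomy is $\tau^{-1}$.

\begin{lem}\label{lemC}
Mark a point $x$ on the edge. If a Hermitian metric on $G$ is parallel
along the positive arc from $x'$ to $x$, then its cellular metric is the
canonical metric.
\end{lem}

\begin{proof}
The second copy of $G_{x'}$ in \eqref{eqC} is identified with $G_x$ by
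parallel transport along this arc, which is an isometry.
\end{proof}

\subsection{Cells adapted to a Morse function}\label{sA}
Let $f$ be a Morse function on $X$ with distinct critical values. Put
$X^a=\{f\leq a\}$, and let $a<b$ be regular values.

\begin{defin}\label{defA}
A relative CW complex $(P,P')\subset(X^b,X^a)$ is \emph{adapted} to $f$ if
its marked points are the critical points of $f$ in $X^b\setminus X^a$, and
if each cell $e_x$ satisfies the following conditions.
\begin{enumerate}
\item Near $x$, the cell is a smooth submanifold of dimension $\ind(x)$,
and the Hessian of $f$ is negative definite on $T_xe_x$.
\item We have $f<f(x)$ on $\overline{e}_x\setminus\{x\}$.
\item The boundary of $e_x$ lies in the union of $P'$ and of the cells
$e_y$ with $f(y)<f(x)$.
\end{enumerate}
\end{defin}

\begin{prop}\label{propA}
If $(P,P')$ is adapted to $f$, then the restriction
$H^\bu(X^b,X^a,F)\to H^\bu(P,P',F)$ is an isomorphism. The metric on
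$\lambda(X^b,X^a)$ obtained from the cellular metric is the same for all
adapted complexes.
\end{prop}

\begin{proof}
Separate the critical values by regular values. By (2) and (3), adding the
cells in order of increasing $f(x)$ gives a chain of subcomplexes contained
in the corresponding sublevel sets. By (F1) and (F2), we may thus assume
that there is a single critical point $x$, of index $k$.

Choose a gradient of $f$, and let $S$ be the part in $X^b$ of the stable
manifold of $x$ for $-\nabla f$. It is a closed disc of codimension $k$. We
have $f>f(x)$ on $S\setminus\{x\}$, and the Hessian is positive definite on
$T_xS$. By (1) and (2), $P$ meets $S$ only at $x$, and transversally.
Consider the restriction maps
\[
\begin{CD}
H^\bu(X^b,X^b\setminus S,F)@>>>H^\bu(P,P\setminus\{x\},F)\\
@VVV @VVV\\
H^\bu(X^b,X^a,F)@>>>H^\bu(P,P',F).
\end{CD}
\]
The vertical arrows are isomorphisms, since the gradient flow retracts
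$X^b\setminus S$ onto $X^a$, and $P\setminus\{x\}$ retracts onto $P'$. The
Thom isomorphism identifies the upper left space with $F_x$, in degree $k$.
By transversality, the upper arrow is then $\pm\mathrm{id}_{F_x}$. So the
lower arrow is an isomorphism. Up to sign, the resulting identification of
$H^k(X^b,X^a,F)$ with $F_x$ is the one given by $S$, which does not involve
$P$.
\end{proof}

\section{Milnor metric}\label{S2}

Sections \ref{sMS} and \ref{sSF} describe the neighbourhood of a critical
element and recall the definition of $\|\cdot\|^M_{\lambda,V}$. We build a
Lyapunov function in Section \ref{sL} and perturb it to a Morse function in
Section \ref{sM}. The comparison with the Thom-Smale complex is made in
Section \ref{sCMM}.

\subsection{Critical elements}\label{sMS}
Let $V$ be a smooth vector field with flow $\phi_t$. We write $Vu$ for the
derivative of a function $u$ along $V$. A \emph{critical element} $c$ is a
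fixed point or a closed orbit. It is \emph{hyperbolic} if there is an
invariant splitting
\[
TX|_c=Tc\oplus E^u_c\oplus E^s_c
\]
such that $\phi_{t*}$ contracts $E^s_c$ exponentially as $t\to+\infty$, and
$E^u_c$ as $t\to-\infty$. Put $\ind(c)=\rk E^u_c$. The stable and unstable
manifolds $W^s_c$ and $W^u_c$ consist of the points that tend to $c$ as
$t\to+\infty$ and $t\to-\infty$ respectively.

We assume that $V$ is \emph{Morse-Smale}: its nonwandering set is a finite
union of hyperbolic critical elements, whose stable and unstable manifolds
meet transversally. Let $A$ be the set of fixed points and $B$ the set of
closed orbits.

Starting from any metric $|\cdot|_0$, equip $E^u_c$ and $E^s_c$ with the
metric $|v|^2=\int_0^R|\phi_{t*}v|_0^2\,dt$. Then
\begin{align}\label{eqad}
\frac{d}{dt}\Big|_{t=0}|\phi_{t*}v|^2=|\phi_{R*}v|_0^2-|v|_0^2.
\end{align}
We take $R$ so large that this form is positive definite on $E^u_c$ and
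negative definite on $E^s_c$.

By the stable manifold theorem \cite{PdM82}, the local unstable manifold of
$c$ is smooth and tangent to $Tc\oplus E^u_c$. We can therefore identify a
closed tubular neighbourhood $N_c$ of $c$ with a small disc bundle
\[
\{y=(y_u,y_s)\in E^u_c\oplus E^s_c:|y|\leq r\},
\]
so that the differential along $c$ is the identity and $\{y_s=0\}$ lies in
the local unstable manifold. Let $\pr:N_c\to c$ be the projection, and put
\[
Q_c=|y_s|^2-|y_u|^2.
\]

\begin{lem}\label{lemQ}
If $r$ is small, then $VQ_c<0$ on $N_c\setminus c$.
\end{lem}

\begin{proof}
The function $Q_c\circ\phi_t$ and its differential vanish along $c$. Its
quadratic part in $y$ is $|\phi_{t*}y_s|^2-|\phi_{t*}y_u|^2$. Differentiate
at $t=0$. By \eqref{eqad}, $VQ_c$ is a negative definite quadratic form in
$y$, plus $O(|y|^3)$.
\end{proof}

\subsection{Smale filtration and Milnor metric}\label{sSF}
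A \emph{Smale filtration} is a chain
$\varnothing=X_0\subset X_1\subset\dots\subset X_n=X$ of compact
$m$-dimensional submanifolds with boundary, each in the interior of the
next, such that
\begin{itemize}
\item along $\p X_p$, the field $V$ is transverse and points into $X_p$;
\item the only orbit contained in $X_p\setminus X_{p-1}$ is a critical
element $c_p$.
\end{itemize}
Every Morse-Smale flow has one, see \cite[Chapter 9]{Fr82}. Fix such a
filtration, and take $N_{c_p}$ in the interior of $X_p\setminus X_{p-1}$.

Put $D_p=W^u_{c_p}\setminus\mathring X_{p-1}$. By Lemma \ref{lemQ}, $V$
points out of the disc bundle $\{y_s=0\}\subset N_{c_p}$ along its
boundary. An orbit leaving this disc bundle cannot return to it. By the
second property above it reaches $\p X_{p-1}$, which it crosses once and
transversally. Thus $D_p$ is the union of $\{y_s=0\}$ and of a collar of
orbit segments. Extending $\pr$ from $\{y_s=0\}$ to be constant on these
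segments makes $D_p$ a closed disc bundle over $c_p$, with
$\p D_p\subset\p X_{p-1}$.

Restriction and the Thom isomorphism give
\begin{align}\label{eqE1}
H^\bu(X_p,X_{p-1},F)\simeq H^\bu(D_p,\p D_p,F)\simeq
H^{\bu-\ind(c_p)}\big(c_p,o(E^u_{c_p})\otimes F\big),
\end{align}
where $o(\cdot)$ is the orientation bundle. This is the classical
identification used in \cite[Section 2.4]{SY21}; see
\cite[Theorem 9.11]{Fr82}. That the restriction is an isomorphism also
follows from Propositions \ref{propA} and \ref{propf}.

By \eqref{eqE1}, we get a metric on $\lambda(X_p,X_{p-1})$. If $c_p\in A$,
it is induced by $g^F_{c_p}$. If $c_p=\gamma\in B$, it is induced by the
canonical metric of Section \ref{sC}, where $\gamma$ is oriented by $V$ and
has an arbitrary base point $x'_\gamma$.

\begin{defin}[\cite{SY21}]
The \emph{Milnor metric} $\|\cdot\|^M_{\lambda,V}$ is obtained from these
metrics by the fusion \eqref{eqfus}.
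\end{defin}

\subsection{A Lyapunov function}\label{sL}

\begin{prop}\label{propL}
There are $f_0\in C^\infty(X)$ and constants $a_p\in\bR$, $\e>0$ such that
\begin{itemize}
\item[(a)] $X_p=\{f_0\leq p+\frac12\}$ and $\p X_p=\{f_0=p+\frac12\}$;
\item[(b)] $Vf_0<0$ outside the critical elements;
\item[(c)] $f_0=a_p+\e Q_{c_p}$ near $c_p$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\Sigma=\bigcup_p\p X_p$. The flow gives thin disjoint two-sided
collars of the $\p X_p$. Let $h$ be a smooth function which falls from
$p+1$ to $p$ as the flow crosses the collar of $\p X_p$, and which equals
$p$ on the part of $X_p\setminus X_{p-1}$ outside the collars. We arrange
that $Vh\leq0$ everywhere, and that $h=p+\frac12$ and $Vh<0$ on $\p X_p$.
Then $h$ satisfies (a), and $h=p$ near $c_p$.

For each critical element $c$, choose a cutoff function $\chi_c$ supported
in $\mathring N_c$ and equal to $1$ on an open neighbourhood $O_c$ of $c$.
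Let $O=\bigcup_cO_c$. For $T>0$, set
\[
L=\int_{-T}^Th\circ\phi_t\,dt.
\]
Then $L=2Tp$ near $c_p$. Moreover $VL=\int_{-T}^T(Vh)\circ\phi_t\,dt\leq0$,
with strict inequality on the open set $\bigcup_{|t|<T}\phi_t(\Sigma)$.
Every orbit other than a critical element meets $\Sigma$. By compactness,
we can fix $T$ such that $VL<0$ on $X\setminus O$. Put
\[
q=L+\e_1\sum_c\chi_cQ_c.
\]
For small $\e_1>0$, we still have $Vq<0$ on $X\setminus O$. By Lemma
\ref{lemQ}, we also have $Vq<0$ on each $O_c\setminus c$.

Finally, take $\e_2>0$ with $\pi\e_2\max|q|<1$, and set
\[
f_0=h+\e_2\,q\cos^2(\pi h).
\]
For $\pi|\kappa|<1$, the map $s\mapsto s+\kappa\cos^2(\pi s)$ is strictly
increasing and fixes $\bZ+\frac12$ pointwise. So $f_0$ inherits (a) from
$h$. Next,
\[
Vf_0=\big(1-\pi\e_2\,q\sin(2\pi h)\big)Vh+\e_2\cos^2(\pi h)\,Vq.
\]
Both terms are nonpositive. The first is negative on $\Sigma$, and the
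second is negative outside $\Sigma$ and the critical elements. This proves
(b). Property (c) holds with $\e=\e_1\e_2$.
\end{proof}

\subsection{A Morse function}\label{sM}
Let $\gamma=c_p\in B$ have minimal period $\ell$. Parametrise it by the
time $t\in\bR/\ell\bZ$ elapsed from $x'_\gamma$, and extend $t$ to
$N_\gamma$ by $\pr$. We may assume that $N_\gamma$ was chosen so small that
$Vt>0$ on it. Put
\[
\beta_\gamma=\sin^2(\pi t/\ell),\qquad
Z_\gamma=\{0\leq t\leq\ell/2\}\subset N_\gamma.
\]
The set $Z_\gamma$ is a closed topological ball, and
\begin{align}\label{eqbeta}
V\beta_\gamma<0\quad\text{on }N_\gamma\setminus Z_\gamma.
\end{align}
Let $x_\gamma\in\gamma$ be the point $t=\ell/2$. Choose a cutoff function
$\eta_\gamma:X\to[0,1]$ equal to $1$ near $\gamma$. We take its support in
$\mathring N_\gamma$, disjoint from the collar of $D_p$, and inside the
open set where (c) holds. For $\delta>0$, define
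\[
f=f_0+\delta\sum_{\gamma\in B}\eta_\gamma\beta_\gamma,\qquad
Z=A\cup\bigcup_{\gamma\in B}Z_\gamma.
\]

We decompose $D_p\setminus\p D_p$ into cells. If $c_p\in A$, there is one
cell, marked by $c_p$. If $c_p=\gamma\in B$, there are two: the open fibre
over $x'_\gamma$, marked by $x'_\gamma$, and its complement, marked by
$x_\gamma$.

\begin{prop}\label{propf}
For small $\delta$, the following statements hold.
\begin{itemize}
\item[(i)] The function $f$ is Morse, with distinct critical values, and
$Vf<0$ on $X\setminus Z$.
\item[(ii)] Each $p+\frac12$ is a regular value, and
$X_p=\{f\leq p+\frac12\}$.
\item[(iii)] Each complex $(D_p,\p D_p)\subset(X_p,X_{p-1})$ is adapted
to $f$.
\end{itemize}
\end{prop}

\begin{proof}
Outside the supports of the $\eta_\gamma$, we have $f=f_0$. By (b) and (c),
the critical points there are the fixed points of $V$. They are
nondegenerate with the same index as for $V$, and $Vf<0$ away from them.

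Let $\gamma=c_p$, and let $O_\gamma'$ be the interior of
$\{\eta_\gamma=1\}$. On the compact set
$\supp\eta_\gamma\setminus O'_\gamma$ we have $Vf_0<0$, hence $Vf<0$ for
small $\delta$. On $O'_\gamma$,
\begin{align}\label{eqmodel}
f=a_p+\e\big(|y_s|^2-|y_u|^2\big)+\delta\sin^2(\pi t/\ell).
\end{align}
The critical points of \eqref{eqmodel} are $x'_\gamma$ and $x_\gamma$. They
are nondegenerate, with indices $\ind(\gamma)$ and $\ind(\gamma)+1$, and
with values $a_p$ and $a_p+\delta$. By (b) and \eqref{eqbeta}, $Vf<0$ on
$O'_\gamma\setminus Z_\gamma$. Since $|f_0-p|<\frac12$ on the compact set
$\supp\eta_\gamma$, the same is true of $f$ for small $\delta$. Together
with (a), this proves (i) and (ii).

For (iii), condition (1) of Definition \ref{defA} follows from (c) and
\eqref{eqmodel}, and condition (3) is clear. To check (2), note that every
backward orbit in $D_p$ tends to $c_p$. So $f_0<a_p$ on
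$D_p\setminus c_p$ by (b). This settles the case of a fixed point. It also
settles the fibre over $x'_\gamma$, on which $f=f_0$. For the remaining
cell, we have $f\leq f_0+\delta\leq a_p+\delta$ on $D_p$, and
$f=a_p+\delta$ only at $x_\gamma$.
\end{proof}

\subsection{Equality of the two Milnor metrics}\label{sCMM}
We recall two classical facts on Morse functions. First, there is an
auxiliary Riemannian metric, Euclidean in Morse charts around the critical
points, for which the gradient $\nabla f$ is Morse-Smale
\cite[Theorem A]{S61}, \cite[Theorem 2.2.5]{AD14}. Fix such a metric.
Second, the unstable manifolds of $-\nabla f$ are then the open cells of a
CW decomposition of $X$, whose cellular complex is the Thom-Smale complex
\cite[Remark 3]{La92}, \cite[Theorems 3.8 and 3.9]{Q10}. With the critical
points as marked points, its cellular metric is the Milnor metric of
\cite[Definition 1.9]{BZ92}. We denote it by $\|\cdot\|^{TS}_{\lambda,f}$.

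\begin{prop}\label{propMM}
If $g^F$ is parallel on each $Z_\gamma$, then
$\|\cdot\|^M_{\lambda,V}=\|\cdot\|^{TS}_{\lambda,f}$.
\end{prop}

\begin{proof}
Let $K_p$ be the union of the Thom-Smale cells of the critical points in
$X_p$. Since $f$ decreases along $-\nabla f$, this is a subcomplex contained
in $X_p$, and $(K_p,K_{p-1})\subset(X_p,X_{p-1})$ is adapted to $f$. By
Proposition \ref{propA}, (F1) and (F2), $\|\cdot\|^{TS}_{\lambda,f}$ is the
fusion of the metrics that these complexes induce on the lines
$\lambda(X_p,X_{p-1})$. By Propositions \ref{propA} and \ref{propf}, we may
replace $(K_p,K_{p-1})$ by $(D_p,\p D_p)$.

It remains to see that the cellular metric on $\lambda(D_p,\p D_p)$ is the
metric defined after \eqref{eqE1}. For a fixed point this is the
definition. Let $c_p=\gamma\in B$, and let $D'$ be the fibre of $D_p$ over
$x'_\gamma$. The Thom isomorphism is natural in the base. So it carries the
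long exact sequence of the triple $(D_p,D'\cup\p D_p,\p D_p)$ to that of
the pair $(\gamma,x'_\gamma)$ with coefficients in
$G=o(E^u_\gamma)\otimes F$, up to signs and a shift of degree by
$\ind(\gamma)$. On the terms given by the two cells, it is plus or minus
the identity of $F_{x'_\gamma}$ and of $F_{x_\gamma}$. Hence our metric is
the one induced by the cellular metric on $\det H^\bu(\gamma,G)$, with
marked points $x'_\gamma$ and $x_\gamma$. The positive arc from $x'_\gamma$
to $x_\gamma$ lies in $Z_\gamma$, so this is the canonical metric by Lemma
\ref{lemC}.
\end{proof}

\section{From the Bismut-Zhang theorem to Morse-Smale flows}\label{S3}

In Section \ref{sBZ}, we state the results that we take from \cite{BZ92}.
Section \ref{sg} shows that $g^F$ can be chosen freely, and Section
\ref{sP} completes the proof.

\subsection{Mathai-Quillen current and Ray-Singer metric}\label{sBZ}
Write $\theta=\theta(F,g^F)$. In a flat frame, $\theta=d\log\det g^F$, so
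$\theta$ is closed and vanishes wherever $g^F$ is parallel.

Let $e\in\Omega^m(X,o(TX))$ be the Euler form of $\nabla^{TX}$. The
Mathai-Quillen current $\psi=\psi(TX,\nabla^{TX})$ has degree $m-1$, lives
on the total space of $TX$, and takes values in $o(TX)$. We need only the
following properties \cite[Theorem 3.7 and Remark 3.8]{BZ92}.
\begin{itemize}
\item[(MQ1)] Off the zero section, $\psi$ is a smooth form, and $d\psi$ is
the pullback of $e$.
\item[(MQ2)] If a vector field $U$ has nondegenerate zeros, then $U^*\psi$
is a well-defined current on $X$. It is the usual pullback away from the
zeros, and
\[
d(U^*\psi)=e-\sum_{U(x)=0}\operatorname{sgn}\det(d_xU)\,\delta_x.
\]
\end{itemize}
For $U=-V$ and for $U=\nabla f$, the sign at a zero $x$ is
$(-1)^{\ind(x)}$.

Let $\Box_i$ be the Hodge Laplacian of $(g^{TX},g^F)$ on $F$-valued
$i$-forms, restricted to the orthogonal complement of its kernel. Put
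$\zeta(s)=-\sum_i(-1)^ii\Tr[\Box_i^{-s}]$, continued meromorphically to
$\bC$. The Ray-Singer metric $\|\cdot\|^{RS,2}_\lambda$ is $\exp\zeta'(0)$
times the squared $L^2$-metric induced on $\lambda$ by harmonic forms. It
enters our argument only through the next statement.

\begin{thm}[{Bismut-Zhang \cite[Theorem 0.2]{BZ92}}]\label{BZ}
Let $f$ be a Morse function whose gradient $\nabla f$, for some Riemannian
metric, is Morse-Smale. For all $g^{TX}$ and $g^F$,
\[
\log\left(\frac{\|\cdot\|^{RS,2}_\lambda}{\|\cdot\|^{TS,2}_{\lambda,f}}\right)
=-\int_X\theta\wedge(\nabla f)^*\psi.
\]
\end{thm}

\subsection{Change of the Hermitian metric}\label{sg}
With $f$ and $\nabla f$ as in Section \ref{S2}, consider the squared
metrics
\begin{align*}
\cM_V&=\|\cdot\|^{M,2}_{\lambda,V}
\exp\Big(-\int_X\theta\wedge(-V)^*\psi\Big),\\
\cM_f&=\|\cdot\|^{TS,2}_{\lambda,f}
\exp\Big(-\int_X\theta\wedge(\nabla f)^*\psi\Big).
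\end{align*}

\begin{lem}\label{lemg}
The ratio $\cM_V/\cM_f$ does not depend on $g^F$.
\end{lem}

\begin{proof}
A change of $g^F$ multiplies the metric on $\det F$ by $\exp(u)$ for some
$u\in C^\infty(X)$, and adds $du$ to $\theta$. By definition,
$\log\|\cdot\|^{M,2}_{\lambda,V}$ increases by
$\sum_{x\in A}(-1)^{\ind(x)}u(x)$. By (MQ2),
\[
-\int_Xdu\wedge(-V)^*\psi=\int_Xu\,e-\sum_{x\in A}(-1)^{\ind(x)}u(x).
\]
So $\log\cM_V$ increases by $\int_Xu\,e$. The same computation, with the
critical points of $f$ in place of $A$, gives the same increase for
$\log\cM_f$.
\end{proof}

\subsection{Proof of the main result}\label{sP}
In the above notation, Theorem \ref{thm1} reads as follows.

\begin{thm}
We have $\|\cdot\|^{RS,2}_\lambda=\cM_V$.
\end{thm}

\begin{proof}
By Theorem \ref{BZ}, $\|\cdot\|^{RS,2}_\lambda=\cM_f$ for every $g^F$. By
Lemma \ref{lemg}, it suffices to prove $\cM_V=\cM_f$ for one choice of
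$g^F$. The set $Z$ is a finite disjoint union of points and closed balls,
so $F$ has a flat frame near $Z$. We can therefore choose $g^F$ parallel
near $Z$. By Proposition \ref{propMM},
\begin{align}\label{eq1}
\|\cdot\|^M_{\lambda,V}=\|\cdot\|^{TS}_{\lambda,f}.
\end{align}

For $s\in[0,1]$, put $U_s=-(1-s)V+s\nabla f$. On $X\setminus Z$ we have
$Vf<0$, and in particular $df\neq0$. Hence
\[
U_sf=-(1-s)Vf+s|\nabla f|^2>0\quad\text{on }X\setminus Z.
\]
So the map $U:(s,x)\mapsto U_s(x)$ sends $[0,1]\times(X\setminus Z)$ to the
complement of the zero section. Since $\theta$ vanishes near $Z$, the
$m$-form $\theta\wedge U^*\psi$ extends by zero to a smooth form on
$[0,1]\times X$. By (MQ1), its differential is the pullback of
$-\theta\wedge e$. This is a form of degree $m+1$ on $X$, hence zero.
Stokes' formula gives
\begin{align}\label{eq2}
\int_X\theta\wedge(-V)^*\psi=\int_X\theta\wedge(\nabla f)^*\psi.
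\end{align}
By \eqref{eq1} and \eqref{eq2}, $\cM_V=\cM_f$.
\end{proof}

\end{document}
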